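\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The sharp bound for scalar superradiance]
{On a question of Brito, Cardoso and Pani:\\ the sharp bound for scalar superradiance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a massless scalar wave of arbitrary charge, scattered by an arbitrary
Kerr--Newman black hole, is amplified by at most $100\%$, and that this constant is
the best possible. For such waves this answers a question of R.~Brito, V.~Cardoso and P.~Pani.
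We also obtain an explicit bound for massive waves.
\end{abstract}

\maketitle

\section{Introduction}
A scalar field of mass $\mu\geq0$ and charge $q$ outside a Kerr--Newman black hole is
governed, after separation of variables \cite{Ca}, by the equation
\begin{equation}\label{radial}
(\De R')'+\Bigl(\frac{K^2}{\De}-\mu^2r^2-\la\Bigr)R=0,\qquad r>r_+,
\end{equation}
where
\[
\De=r^2-2Mr+a^2+Q^2,\qquad K=\om(r^2+a^2)-am-qQr.
\]
Here $M,a,Q$ are the mass, the rotation parameter and the charge of the hole, $r_+$ is the
larger root of $\De$, $\om>\mu$ is the frequency, $m$ is the azimuthal number, and $\la$ is the
separation constant.

A wave sent towards the hole returns with its energy flux multiplied by a number $1+Z$.
If $K(r_+)<0$, then $Z$ is positive. This effect is called superradiance, see \cite{St}, \cite{Be}.
For the Kerr black hole, numerical work puts the largest value of $Z$ near $0.3\%$ for scalar
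waves \cite{PT}, $4.4\%$ for electromagnetic waves and $138\%$ for gravitational waves \cite{TP}.
For charged scalar waves on a Reissner--Nordstr\"om black hole, computations show $Z$
approaching $100\%$ as the charge grows, see \cite{BCP}. Brito, Cardoso and Pani \cite{BCP} list
as an open problem whether the amplification obeys a fundamental bound.

We solve this problem for massless scalar fields. Let $T>0$, $\Omega$ and $\Phi$ be the
temperature, the angular velocity and the electric potential of the horizon. We show that for
$\mu=0$ every superradiant mode satisfies
\begin{equation}\label{intro bound}
Z<\tanh\frac{m\Omega+q\Phi-\om}{2T}.
\end{equation}
The right hand side cannot be lowered for any value of its argument. For $T=0$ we have $Z\leq1$.
Thus the supremum of $Z$ over all Kerr--Newman black holes and all massless scalar waves equals $1$.

For massive fields we prove an explicit bound for all superradiant modes. It gives $Z\leq 1$
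if $am\leq0$, in particular for all non-rotating holes, and also if $qQ\geq M\mu$. For the remaining
massive modes our bound may exceed $1$, and we do not decide whether $Z\leq 1$ there. Fields of
nonzero spin are not treated. The value $138\%$ indicates that \eqref{intro bound} is false for spin two.

Even the finiteness of $Z$ is not obvious: it is the statement of mode stability on the real axis.
For neutral massless waves it was proved in \cite{SR} for Kerr and in \cite{Ci} for Kerr--Newman
black holes, using the integral transformation of Whiting \cite{W}. For further results on mode
stability see \cite{T}, \cite{CT}, \cite{PV}, \cite{Hi}. On a fixed subextremal Kerr black hole, $Z$ is
bounded uniformly in $\om,m,\la$ by \cite{DRS}, with a constant which is not explicit. We know of no
earlier proof of a bound independent of the black hole and of the wave.

Our method comes from the paper of Mukhin and Tarasov \cite{MT} on the quartic oscillator.
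To compare two constants attached to a differential equation, they pass to the bispectral dual
equation \cite{MTV}, read the constants off the local behavior of its solutions, and identify these
solutions by their asymptotics at infinity. We do the same with the reflected and the absorbed
flux of \eqref{radial}. For $\mu=q=0$ our dual equation is, up to a change of variables,
Whiting's equation. That Whiting's transformation can be replaced by the Fourier transform was
shown by Petersen and Vasy \cite{PV}. The new step is to integrate by parts in the dual equation along a
vertical half-line which starts at a singular point. In this way the inequality \eqref{intro bound} becomes the
positivity of an integral.

Section \ref{first sec} fixes the notation. The dual equation appears in Section \ref{dual sec}.
In Section \ref{flux sec} we compute the flux of its solution in two ways, which expresses $Z$
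through one real constant $j$. The sign of $j$ is found in Section \ref{j sec}. Section \ref{lim sec}
deals with two limits, that of zero temperature and that of large charge. The main results,
Theorems \ref{main} and \ref{sharp}, are proved in Section \ref{Z sec}.

\section{First remarks}\label{first sec}
Let $M>0$ and $a,Q,q\in\R$, with $a^2+Q^2\leq M^2$. Let $\om>\mu\geq0$ and $m\in\Z$.
Negative frequencies reduce to positive ones by complex conjugation, which changes the signs
of $\om,m,q$. The constant $\la$ is an eigenvalue of the operator
\[
-\frac1{\sin\vartheta}\,\frac{d}{d\vartheta}\,\sin\vartheta\,\frac{d}{d\vartheta}
+\Bigl(\frac m{\sin\vartheta}-a\om\sin\vartheta\Bigr)^2+\mu^2a^2\cos^2\vartheta
\]
on functions $S(\vartheta)$ such that $e^{im\varphi}S(\vartheta)$ is smooth on the sphere. We only need
the two lower bounds given by the potential,
\begin{equation}\label{lambda}
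\la\geq0,\qquad \la\geq m^2-2am\om.
\end{equation}

Set
\[
x=r-M,\qquad b=\sqrt{M^2-a^2-Q^2},\qquad k=\sqrt{\om^2-\mu^2}.
\]
Then $r_+=M+b$, $\De=x^2-b^2$ and $K=\om\De+L$, where
\[
L=l_1x+l_0,\qquad l_1=2M\om-qQ,\qquad l_0=\om(M^2+a^2+b^2)-am-qQM.
\]
Equation \eqref{radial} takes the form
\begin{equation}\label{radial x}
(\De R')'+\Bigl(\frac{L^2}\De+k^2\De+2\eta x+d\Bigr)R=0,
\end{equation}
with
\[
\eta=\om l_1-M\mu^2,\qquad d=2\om l_0-\mu^2(M^2+b^2)-\la.
\]
Unless we refer to \eqref{lambda}, the numbers $b,l_0,l_1,\la$ may be regarded as independent
real parameters. Until Section \ref{lim sec} we assume that $b>0$.

Introduce the constants
\[
\al=\frac{l_1b+l_0}{2b},\qquad \beta=\frac12\Bigl(l_1-\frac\eta k\Bigr),\qquad
\ga=\frac12\Bigl(l_1+\frac\eta k\Bigr),\qquad E=2kl_0-d.
\]
Explicitly,
\begin{equation}\label{beta E}
\begin{aligned}
\beta&=\frac{(\om-k)\bigl(qQ-M(\om-k)\bigr)}{2k},\\
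E&=\la+\mu^2(M^2+b^2)-2l_0(\om-k).
\end{aligned}
\end{equation}
In particular, $\beta=0$ and $E=\la$ for massless fields. The horizon has
\[
T=\frac{b}{2\pi(r_+^2+a^2)},\qquad \Omega=\frac a{r_+^2+a^2},\qquad \Phi=\frac{Qr_+}{r_+^2+a^2},
\]
and since $K(r_+)=2b\al$, we have
\begin{equation}\label{alpha}
4\pi\al=\frac{\om-m\Omega-q\Phi}{T}.
\end{equation}

The point $x=b$ is a regular singular point of \eqref{radial x} with exponents $\pm i\al$. The
{\it ingoing solution} is $R=(x-b)^{-i\al}R_0(x)$, where $R_0$ is holomorphic near $b$ and $R_0(b)=1$.
As $x\to+\infty$,
\begin{equation}\label{cpm}
R=c_+e^{ikx}x^{-1+i\eta/k}+c_-e^{-ikx}x^{-1-i\eta/k}+O(x^{-2}),
\end{equation}
and this formula can be differentiated, see \cite[Chapter 7]{O}. The constants $c_-$ and $c_+$ are the
amplitudes of the incident and of the reflected wave. They do not vanish simultaneously.
If $c_-\neq0$, the {\it amplification factor} is
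\[
Z=|c_+/c_-|^2-1.
\]

\begin{lem}\label{flux R}
We have $k(|c_-|^2-|c_+|^2)=2b\al$.
\end{lem}
\begin{proof}
Equation \eqref{radial x} is real, so $\De\Im(\bar RR')$ is constant. It tends to $-2b\al$ as
$x\to b$ and to $k(|c_+|^2-|c_-|^2)$ as $x\to\infty$.
\end{proof}

The lemma gives the sign of $Z$, but no upper bound, because it does not compare $c_\pm$ with the
amplitude of $R$ at the horizon. The dual equation supplies a second relation.

\section{The dual equation}\label{dual sec}
Let $R$ be the ingoing solution. Set
\[
f(x)=(x-b)^{-i\al}(x+b)^{i(\al-l_1)}R(x).
\]
The logarithmic derivative of the prefactor is $-iL/\De$. Hence $f$ solves an equation with
polynomial coefficients,
\begin{equation}\label{f eq}
(\De f')'+iLf'+i(Lf)'+(k^2\De+2\eta x+d)f=0.
\end{equation}
Near $x=b$ we have
\begin{equation}\label{f at b}
f=(x-b)^{-2i\al}f_0(x),\qquad |f_0(b)|=1,
\end{equation}
with $f_0$ holomorphic. As $x\to+\infty$,
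\begin{equation}\label{f at inf}
f=c_+e^{ikx}x^{-1-2i\beta}+c_-e^{-ikx}x^{-1-2i\ga}+O(x^{-2}).
\end{equation}

The bispectral dual of \eqref{f eq} is the following equation in a new variable $u$:
\begin{equation}\label{dual}
(Dg_u)_u-iNg_u-i(Ng)_u+(b^2D+2l_0u+d)g=0,
\end{equation}
where
\[
D=u^2-k^2,\qquad N=l_1u+\eta.
\]
It has regular singular points $u=\pm k$, and
\begin{equation}\label{ND}
\frac ND=\frac{\ga}{u-k}+\frac{\beta}{u+k}.
\end{equation}

\begin{lem}\label{Fourier}
The function
\[
g(u)=\int_b^\infty e^{iux}f(x)\,dx
\]
is a holomorphic solution of \eqref{dual} in the half-plane $\Im u>0$.
\end{lem}
\begin{proof}
The function $f$ is bounded, so we may differentiate under the integral. Apply to $e^{iux}$ the
formal transpose of the operator in \eqref{f eq}, acting in $x$, or the operator in \eqref{dual}, acting
in $u$. In both cases the result is
\[
\bigl(-D\De+2iux+2Nx+2l_0u-il_1+d\bigr)e^{iux}.
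\]
It remains to integrate by parts. The boundary term is
\[
e^{iux}\bigl(\De f'+2iLf-iu\De f\bigr).
\]
It vanishes at infinity since $\Im u>0$. It vanishes at $x=b$ by \eqref{f at b}, since $L(b)=2b\al$.
\end{proof}

As a solution of \eqref{dual}, the function $g$ continues analytically to all real points other
than $\pm k$.

\section{The flux of the dual solution}\label{flux sec}
For real $u<-k$ set
\[
J=D\Im(\bar gg_u)-N|g|^2.
\]
By \eqref{dual}, the derivative of the first term is $2N\Re(\bar gg_u)+l_1|g|^2$. Therefore $J$ is a
constant. We compute it at both ends of the half-line. We use the formula
\[
|\Gamma(1+iy)|^2=\frac{\pi y}{\sinh\pi y},\qquad y\in\R,
\]
and we understand all quotients of this kind by continuity when the denominator is zero.

\begin{lem}\label{J inf}
We have
\[
J=\frac{4\pi b\al}{e^{4\pi\al}-1}.
\]
Moreover, $g$ and $g_u$ decay exponentially along vertical half-lines in the upper half-plane.
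\end{lem}
\begin{proof}
The formal solutions of \eqref{dual} at infinity start with $e^{\pm ibu}u^{-1+i(l_1\pm l_0/b)}$,
and $l_1+l_0/b=2\al$. By the theory of irregular singular points of rank one \cite[Chapter 7]{O},
there is a solution $g_1$ such that
\[
g_1=e^{ibu}(-iu)^{-1+2i\al}\bigl(1+O(1/u)\bigr),\qquad (g_1)_u=ib\,g_1\bigl(1+O(1/u)\bigr)
\]
as $u\to\infty$ in the closed upper half-plane. Every solution which is not a multiple of $g_1$ grows
exponentially along the positive imaginary axis. On the other hand, \eqref{f at b} gives
\[
g(it)=f_0(b)\,\Gamma(1-2i\al)\,e^{-bt}t^{-1+2i\al}(1+o(1)),\qquad t\to+\infty.
\]
Hence $g=f_0(b)\Gamma(1-2i\al)g_1$. For $u<0$ we have $|(-iu)^{2i\al}|=e^{-\pi\al}$.
Letting $u\to-\infty$, we obtain
\[
J=b\,|\Gamma(1-2i\al)|^2e^{-2\pi\al}=\frac{4\pi b\al}{e^{4\pi\al}-1}.\qedhere
\]
\end{proof}

Near the other end we use the coordinate
\[
w=-i(u+k)=te^{i\theta},\qquad t>0,\quad 0\leq\theta\leq\pi/2.
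\]
The ray $\theta=0$ is the vertical half-line $u=-k+it$, and the ray $\theta=\pi/2$ is the real half-line $u<-k$.
The exponents of \eqref{dual} at $w=0$ are $0$ and $2i\beta$. Therefore there are constants $A,B$
such that, as $t\to0$,
\begin{equation}\label{local}
g=G+O(t\log t),\qquad wg_w=H+O(t\log t),
\end{equation}
where
\[
G=A+B\,\frac{w^{2i\beta}-1}{2i\beta},\qquad H=Bw^{2i\beta}.
\]
For $\beta=0$ this means $G=A+B\log w$.

\begin{lem}\label{B}
We have $B=-c_+\Gamma(1-2i\beta)$.
\end{lem}
\begin{proof}
For $w=t>0$,
\[
wg_w=-t\int_b^\infty e^{-tx}\,xe^{-ikx}f(x)\,dx.
\]
Substitute \eqref{f at inf}. The first term contributes $-c_+\Gamma(1-2i\beta)t^{2i\beta}+O(t)$.
The second one contributes $-c_-t\,\Gamma(1-2i\ga)(t+2ik)^{-1+2i\ga}+O(t)$, which is $O(t)$.
The remainder contributes $O(t\log t)$. Now compare with \eqref{local}.
\end{proof}

Consider the real quantity $\Im(\bar GH)-\beta|G|^2$. Since $tG_t=H$ and $tH_t=2i\beta H$, it does not
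depend on $t$. Denote it by $j(\theta)$, and set
\[
j=j(0)=\lim_{t\to0}\,\bigl(\Im(\bar g\,tg_t)-\beta|g|^2\bigr)\big|_{u=-k+it}\,.
\]

\begin{prop}\label{exact}
Let
\[
n=\frac{2b\al}{k(e^{4\pi\al}-1)}.
\]
Then $n>0$ and
\begin{equation}\label{exact eq}
|c_-|^2=\bigl(e^{4\pi\al}+e^{2\pi\beta}\bigr)\,n+\frac{e^{2\pi\beta}+1}{\pi}\,j.
\end{equation}
\end{prop}
\begin{proof}
We have $Dg_u=(u-k)\,wg_w$ and $N(-k)=-2k\beta$. Letting $u\to-k$ from the left, we find
$J=-2k\,j(\pi/2)$. By Lemma \ref{J inf}, this means that $j(\pi/2)=-\pi n$.

Since $G_\theta=iH$ and $H_\theta=-2\beta H$, we have
\[
\frac{d}{d\theta}\,j(\theta)=-|H|^2=-|B|^2e^{-4\beta\theta}.
\]
Integrating from $0$ to $\pi/2$ and using Lemma \ref{B}, we get
\[
j+\pi n=|c_+|^2\,\frac{2\pi\beta}{\sinh2\pi\beta}\cdot\frac{1-e^{-2\pi\beta}}{4\beta}
=\frac{\pi|c_+|^2}{e^{2\pi\beta}+1}.
\]
Finally, $|c_-|^2=|c_+|^2+(e^{4\pi\al}-1)n$ by Lemma \ref{flux R}.
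\end{proof}

\begin{cor}\label{j cor}
If $j>0$ and $\al\neq0$, then $c_-\neq0$ and
\[
|Z|<\frac{|e^{4\pi\al}-1|}{e^{4\pi\al}+e^{2\pi\beta}}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{flux R}, $|Z|=|e^{4\pi\al}-1|\,n/|c_-|^2$. Apply \eqref{exact eq}.
\end{proof}

\section{When the constant $j$ is positive}\label{j sec}
We now restrict the dual equation to the half-line $u=-k+it$, $t>0$. Put $s=t+2ik$. Then
$u+k=it$, $u-k=is$ and $D=-ts$. Set
\[
\phi(t)=s^{-i\ga}\,t^{-i\beta}\,g(-k+it),
\]
with the principal branches of the powers. By \eqref{ND}, this substitution removes the terms
$-iNg_u-i(Ng)_u$ from \eqref{dual} and adds $N^2/D$ to the potential. The result is
\begin{equation}\label{phi eq}
(ts\,\phi_t)_t=V\phi,\qquad
V=E-2\beta\ga-\ga^2\,\frac ts-\beta^2\,\frac st+b^2ts-2il_0t.
\end{equation}
By Lemma \ref{J inf}, $\phi$ and $\phi_t$ decay exponentially as $t\to\infty$. By \eqref{local}, $\phi$ and
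$t\phi_t$ are $O(\log t)$ as $t\to0$. Since $|s^{-i\ga}|^2\to e^{\pi\ga}$, we also have
\begin{equation}\label{phi 0}
\lim_{t\to0}\,\Im(t\phi_t\bar\phi)=e^{\pi\ga}j.
\end{equation}

The next two formulas are instances of the Green transform of Hille \cite{H}.

\begin{lem}\label{Green1}
We have
\[
2ke^{\pi\ga}j=\int_0^\infty\Bigl(t^2|\phi_t|^2
+\Bigl(E-l_1^2+\frac{4k^2\ga^2}{t^2+4k^2}+b^2t^2\Bigr)|\phi|^2\Bigr)dt.
\]
\end{lem}
\begin{proof}
By \eqref{phi eq}, the derivative of $\Re(ts\phi_t\bar\phi)$ equals $t^2|\phi_t|^2+|\phi|^2\Re V$.
This is the integrand, because $\Re(s/t)=1$, $\Re(t/s)=1-4k^2/(t^2+4k^2)$ and $\beta+\ga=l_1$.
The function $\Re(ts\phi_t\bar\phi)$ tends to zero at infinity, and by \eqref{phi 0} it tends to
$-2ke^{\pi\ga}j$ as $t\to0$.
\end{proof}

This formula gives no sign when the charge of the field is large, since then $l_1^2$ can exceed $E$.
The second formula does not contain the term $-l_1^2$.

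\begin{lem}\label{Green2}
Let $\psi=(t/s)^{1/2}\phi$. Then
\[
ke^{\pi\ga}j=\int_0^\infty\Bigl(2kt|\psi_t|^2
+\Bigl(\frac{k(E-2\beta l_1)}{t}+(2kb^2-l_0)\,t\Bigr)|\psi|^2\Bigr)dt.
\]
\end{lem}
\begin{proof}
The function $h=(s/t)^{1/2}$ satisfies $ts\,h_t=-ikh$, and therefore $(ts\,h_t)_t=-k^2h/(ts)$.
Substituting $\phi=h\psi$ into \eqref{phi eq} and multiplying by $h$, we obtain
\[
(s^2\psi_t)_t=\Bigl(\frac{k^2}{t^2}-\ga^2+(E-2\beta\ga)\,\frac st-\beta^2\,\frac{s^2}{t^2}
+b^2s^2-2il_0s\Bigr)\psi.
\]
The first two terms in the bracket are real, while $\Im s=2k$ and $\Im s^2=4kt$. Hence the
derivative of $\Im(s^2\psi_t\bar\psi)$ is twice the integrand. In terms of $\phi$,
\[
\Im(s^2\psi_t\bar\psi)=\frac{1}{|s|}\Bigl(\Im(s^2\,t\phi_t\bar\phi)+kt|\phi|^2\Bigr).
\]
This tends to zero at infinity, and by \eqref{phi 0} it tends to $-2ke^{\pi\ga}j$ as $t\to0$.
The integral converges at zero because $|\psi|^2/t$ and $t|\psi_t|^2$ are $O(\log^2t)$.
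\end{proof}

\begin{prop}\label{j>0}
We have $j>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $E\geq l_1^2$;
\item[(ii)] $E\geq2\beta l_1$ and $l_0\leq2kb^2$.
\end{enumerate}
\end{prop}
\begin{proof}
The functions $\phi$ and $\psi$ are nonzero and tend to zero at infinity, so they are not constant.
Use Lemma \ref{Green1} in case (i) and Lemma \ref{Green2} in case (ii).
\end{proof}

We check that the two cases cover all superradiant modes.

\begin{lem}\label{l0 neg}
If $l_0\leq0$ and $\la\geq0$, then $j>0$.
\end{lem}
\begin{proof}
By \eqref{beta E}, $E\geq M^2\mu^2$. If $|l_1|\leq M\mu$, we are in case (i). Let $|l_1|>M\mu$.
Then $l_1\eta=\om l_1^2-M\mu^2l_1>0$. The identity
\[
\eta^2-k^2(l_1^2-M^2\mu^2)=\mu^2(l_1-M\om)^2
\]
gives
\[
\frac{l_1\eta}{k}\geq|l_1|\sqrt{l_1^2-M^2\mu^2}\geq l_1^2-M^2\mu^2.
\]
Hence $2\beta l_1=l_1^2-l_1\eta/k\leq M^2\mu^2\leq E$, and we are in case (ii).
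\end{proof}

\begin{lem}\label{l0 pos}
If $l_0>0$, $\al<0$ and \eqref{lambda} holds, then $j>0$.
\end{lem}
\begin{proof}
Since $l_1b+l_0<0$, we have $l_1<0$. Evaluating $K=\om\De+L$ at $r=0$, we find
\[
-am=\om Q^2+M|l_1|+l_0.
\]
Thus $-am\geq l_0$, and $|m|\geq|l_1|$ because $|a|\leq M$. By \eqref{lambda},
$\la\geq l_1^2+2\om l_0$. Then \eqref{beta E} gives $E\geq l_1^2$, and we are in case (i).
\end{proof}

\section{Two limits}\label{lim sec}
We need the Liouville--Green approximation, see \cite[Chapter 6]{O}, in the following form.
Let $R$ be any solution of \eqref{radial} on an interval $I$ where $\De>0$ and $K\neq0$.
In the next lemma $\De$ and $K$ can be arbitrary smooth real functions. Set
\[
v=|K|^{1/2}R,\qquad X_\pm=v\mp i\,\frac\De K\,v',\qquad
U=\frac{\la+\mu^2r^2}{K}+\frac{(\De K')'}{2K^2}-\frac{3\De K'^2}{4K^3}.
\]

\begin{lem}\label{LG}
Let $\int_I|U|\,dr\leq\varepsilon$. Then $|X_\pm|$ have limits at the ends of $I$, and for any two
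points $p_1,p_2$ of $I$, the ends included,
\[
\bigl|\,|X_\pm(p_2)|-|X_\pm(p_1)|\,\bigr|\leq(e^\varepsilon-1)\max\bigl(|X_+(p_1)|,|X_-(p_1)|\bigr).
\]
\end{lem}
\begin{proof}
Let $\zeta'=K/\De$. Equation \eqref{radial} is equivalent to the system
\[
\bigl(e^{\mp i\zeta}X_\pm\bigr)'=\mp\frac i2\,e^{\mp i\zeta}\,U\,(X_++X_-).
\]
Apply the Gronwall inequality.
\end{proof}

If $K(r_+)\neq0$, then $U$ is bounded near $r_+$. The system in the proof shows that, up to a constant
factor, exactly one nonzero solution has $X_+\to0$ as $r\to r_+$. For $b>0$ it is the ingoing
solution. For $b=0$ we take this property as the definition of the ingoing solution; it says that
$R$ behaves as $e^{-i\zeta}$ at the horizon. Then $c_\pm$ and $Z$ are defined by \eqref{cpm} as before.

\begin{lem}\label{ext}
Fix $M,\om,\mu,\la,l_1$ and $l_0\neq0$. Then the point $[c_+:c_-]$ of the projective line depends
continuously on $b$ at $b=0$.
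\end{lem}
\begin{proof}
Near $x=0$ the function $U$ is bounded uniformly in small $b$. By Lemma \ref{LG}, there are
$\delta,C>0$ such that for all small $b$ the ingoing solution satisfies
\[
|X_+(x)|\leq Cx\,|X_-(x)|,\qquad b<x\leq\delta.
\]
Rescale this solution so that its Cauchy data at $x=\delta$ form a unit vector. Any limit along a
sequence $b\to0$ is a nonzero solution for $b=0$ which satisfies the same inequality. Hence it is
ingoing. It remains to note that $k$ and $\eta$ are fixed, and that the two solutions with the
asymptotics occurring in \eqref{cpm} depend continuously on $b$.
\end{proof}

\begin{lem}\label{large}
Let $a=\mu=0$ and $0<|Q|<M$. Fix $\la$ and $\al\neq0$, and determine $q$ from the condition
$K(r_+)=2b\al$. Then $Z\to-\tanh2\pi\al$ as $\om\to+\infty$.
\end{lem}
\begin{proof}
Put $\xi=r-r_+$ and $y=\om r_+\xi/(2b)$. Then
\[
K=\frac{2br}{r_+}\,(y+\al),\qquad \De\frac{d}{dr}=(2b+\xi)\,y\frac d{dy}.
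\]
For bounded $y$ we have $\xi\to0$, and \eqref{radial} tends to
\[
\Bigl(y\frac d{dy}\Bigr)^2R+(y+\al)^2R=0.
\]
The Frobenius solution $y^{-i\al}(1+O(y))$ depends analytically on the parameter $1/\om$. So it converges,
with its derivative and locally uniformly in $y>0$, to
\[
R_\infty=y^{-i\al}e^{-iy}\,{}_1F_1\bigl(\tfrac12;\,1-2i\al;\,2iy\bigr).
\]
The limit equation has the form \eqref{radial} with $\De=y$, $K=y+\al$ and $\la=\mu=0$. Let
$X_\pm^\infty$ be the functions associated with $R_\infty$. The asymptotic formula for Kummer's
function \cite[Chapter 7]{O} reads
\[
\frac{{}_1F_1(\frac12;1-2i\al;2iy)}{\Gamma(1-2i\al)}
=\frac{e^{2iy}(2iy)^{-1/2+2i\al}}{\Gamma(\frac12)}+\frac{(-2iy)^{-1/2}}{\Gamma(\frac12-2i\al)}+O(y^{-3/2})
\]
and can be differentiated. It gives
\[
\lim_{y\to\infty}\Bigl|\frac{X_+^\infty}{X_-^\infty}\Bigr|^2
=\frac{e^{-2\pi\al}}{\cosh2\pi\al}=1-\tanh2\pi\al.
\]

Now let $Y\geq2|\al|$. For $y\geq Y$ we have
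\[
K\geq\om r\xi/2,\qquad |K'|\leq3\om r,\qquad K''=2\om,\qquad \De\leq r\xi,\qquad |\De'|\leq2r.
\]
Hence $|U|\leq C/(\om\xi^2)$, and the integral of $|U|$ over $y\geq Y$ is at most $C_1/Y$, where $C,C_1$
do not depend on $\om$ and $Y$. At infinity, $[\,|X_+|:|X_-|\,]=[\,|c_+|:|c_-|\,]$. By Lemma \ref{LG}, this
point of the projective line differs from the value of $[\,|X_+|:|X_-|\,]$ at $y=Y$ by $O(1/Y)$, uniformly
in $\om$. Let first $\om\to\infty$ and then $Y\to\infty$.
\end{proof}

\section{The amplification factor $Z$}\label{Z sec}
In this section the parameters are those of a Kerr--Newman black hole and of a mode of the
field, as in Section \ref{first sec}.

\begin{thm}\label{main}
Let $a^2+Q^2\leq M^2$, $\om>\mu\geq0$ and $K(r_+)<0$. Let $\al$ and $\beta$ be given by
\eqref{alpha} and \eqref{beta E}. Then $c_-\neq0$, and
\[
Z<\frac{1-e^{4\pi\al}}{e^{2\pi\beta}+e^{4\pi\al}}\quad\text{if }\ a^2+Q^2<M^2,
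\qquad Z\leq e^{-2\pi\beta}\quad\text{if }\ a^2+Q^2=M^2.
\]
\end{thm}
\begin{proof}
Let $b>0$. Then $\al<0$, and $j>0$ by Lemmas \ref{l0 neg} and \ref{l0 pos}. The claim follows from
Corollary \ref{j cor}.

Let $b=0$. Then $l_0=K(r_+)<0$. Keep $M,\om,\mu,\la,l_0,l_1$ fixed and make $b$ small and positive.
The constant $\beta$ does not change, and $\al<0$. By Lemma \ref{l0 neg} and Corollary \ref{j cor},
$|c_+|^2\leq(1+e^{-2\pi\beta})|c_-|^2$. By Lemma \ref{ext}, this inequality persists at $b=0$. In particular,
$c_-\neq0$.
\end{proof}

\begin{cor}\label{100}
Under the assumptions of Theorem \ref{main}, suppose that $\mu=0$, or $am\leq0$, or $qQ\geq M\mu$.
Then $Z\leq1$. If in addition $T>0$, then \eqref{intro bound} holds.
\end{cor}
\begin{proof}
The right hand side of \eqref{intro bound} equals $(1-e^{4\pi\al})/(1+e^{4\pi\al})$, so it is enough to show that
$\beta\geq0$. For $\mu=0$ we have $\beta=0$. If $am\leq0$, then $K(r_+)<0$ gives $qQ>\om r_+\geq M\mu$.
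If $qQ\geq M\mu$, then $\beta\geq0$ by \eqref{beta E}, because $0\leq\om-k\leq\mu$.
\end{proof}

The mean number of quanta which a black hole emits in a given mode is $-Z/(e^{4\pi\al}-1)$, see
\cite{Ha}. Although the field is bosonic, our inequality bounds this number by the Fermi--Dirac
distribution. This remains true for some modes which are not superradiant.

\begin{cor}\label{Fermi}
Let $T>0$, $\mu=0$ and $\al\neq0$. Suppose that either $\al<0$ or $\om(2a^2+Q^2)\leq am+qQM$. Then
\[
\frac{-Z}{e^{4\pi\al}-1}<\frac1{e^{4\pi\al}+1}.
\]
In particular, a Schwarzschild black hole absorbs any massless scalar mode of frequency $\om>0$ with
probability less than $\tanh(4\pi M\om)$.
\end{cor}
\begin{proof}
For $\al<0$ this is Theorem \ref{main}. The second assumption means that $l_0\leq2\om b^2$. Since
$k=\om$, $\beta=0$ and $E=\la\geq0$, we are in case (ii) of Proposition \ref{j>0}, and Corollary \ref{j cor}
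applies. For the Schwarzschild black hole, $a=Q=0$ and $\al=2M\om$.
\end{proof}

\begin{thm}\label{sharp}
Fix a Reissner--Nordstr\"om black hole with $0<|Q|<M$, an angular eigenvalue $\la=\ell(\ell+1)$, and a
number $\sigma>0$. The supremum of $Z$ over the massless modes with $q\Phi-\om=2T\sigma$ equals
$\tanh\sigma$. Consequently, the supremum of $Z$ over all Kerr--Newman black holes and all superradiant
massless scalar modes equals $1$.
\end{thm}
\begin{proof}
For these modes $2\pi\al=-\sigma$. By Corollary \ref{100}, $Z<\tanh\sigma$, and by Lemma \ref{large},
$Z\to\tanh\sigma$ as $\om\to\infty$. For the last statement, let $\sigma\to\infty$ and use
Corollary \ref{100} once more.
\end{proof}

\end{document}
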